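# Well-posedness of the quantum drift-diffusion system with Ohmic contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transient quantum drift-diffusion system, with Ohmic contacts on part of the boundary and insulation on the rest, is globally well posed in dimensions two and three. The applied voltage and the initial energy are arbitrary, the domain need not be convex, and vacuum is allowed. In piecewise smooth devices, which include polyhedra, the finite-energy weak solution is unique. In Lipschitz devices with measurable coefficients, exactly one weak solution satisfies a natural one-sided inequality. The main tool is an estimate for the Bohm potential that uses neither convexity nor second derivatives.

## 1. Introduction

The quantum drift-diffusion, or density-gradient, model [2] describes charge transport in very small semiconductor devices. Its principal part is the Derrida–Lebowitz–Speer–Spohn (DLSS) equation
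$$\partial_t n=-\operatorname{div}\Big(n\nabla\frac{\Delta\sqrt n}{\sqrt n}\Big).$$
Weak solutions of this equation were constructed on the torus in [7] and on convex domains in [6]. Fischer [4] proved uniqueness, also with drift and diffusion terms, for periodic or combined Dirichlet–Neumann conditions on the density. His class of solutions requires $n^{1/2},n^{1/4}\in L^2(H^2)$. Recently, Matthes, Savaré and Schlichting [12] showed that the DLSS equation with Neumann conditions on a convex domain generates a contraction semigroup for the Hellinger distance $\|\sqrt n-\sqrt{\tilde n}\|_{L^2}$.

A device, however, exchanges carriers with a circuit. The densities $n_1,\dots,n_m$, the quasi-Fermi potentials $F_i$ and the electric potential $V$ solve
$$\begin{cases}\partial_tn_i=\operatorname{div}(n_iM_i\nabla F_i),\\[1mm] F_i=-\dfrac{\operatorname{div}(A_i\nabla\sqrt{n_i})}{\sqrt{n_i}}+\theta\log n_i+z_iV+W_i,\\[2mm] -\operatorname{div}(K\nabla V)=\varrho+\sum_iz_in_i\end{cases}\qquad\text{in }\Omega,\tag{1.1}$$
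with $n_i(0)=n_i^0$ and
$$\begin{cases}n_i=n_i^D,\quad F_i=F_i^D&\text{on }\Gamma,\\ A_i\nabla\sqrt{n_i}\cdot\nu=n_iM_i\nabla F_i\cdot\nu=0&\text{on }\partial\Omega\setminus\Gamma,\\ V=V^D\ \text{ on }\Gamma_0,\qquad K\nabla V\cdot\nu=0&\text{on }\partial\Omega\setminus\Gamma_0.\end{cases}\tag{1.2}$$
Here $A_i$ is the scaled inverse effective mass, $M_i$ the mobility, $W_i$ the band edge and $\varrho$ the doping. The applied voltage enters through $F_i^D$ and $V^D$.

The stationary problem was solved by Ben Abdallah and Unterreiter [3]. Jüngel and Pinnau introduced an implicit scheme for the transient problem [8], and analysed its convergence in several dimensions under regularity assumptions on the solution [9]. Existence theorems with mixed boundary conditions are due to Xu [15] and, for power-law pressures, to Ri and Ra [14].

We know of no uniqueness theorem for weak solutions of (1.1)–(1.2) in dimension $d\ge2$. The results of [4, 12] do not apply. At the edge of a contact, solutions of elliptic equations typically have a square-root singularity, so $\sqrt n$ cannot be expected to lie in $H^2(\Omega)$. Reentrant corners cause the same difficulty. This paper establishes well-posedness without that regularity.

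Let $H$ be the space of functions in $H^1(\Omega)$ whose trace vanishes a.e. on $\Gamma$, and let $u_i^D=\sqrt{n_i^D}$. Our standing hypotheses are:

- **(A1)** $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is bounded, connected and Lipschitz. The sets $\Gamma,\Gamma_0\subset\partial\Omega$ are Borel, and $\Gamma_0$ has positive surface measure. The set $\Gamma$ may be empty.
- **(A2)** $A_i,M_i,K$ are measurable symmetric matrix fields with eigenvalues in $[\kappa^{-1},\kappa]$. Also, $W_i\in L^\infty$, $\varrho\in L^2$, $z_i\in\mathbb R$ and $\theta\ge0$.
- **(A3)** $n_i^D,F_i^D,V^D$ are Lipschitz on $\overline\Omega$, and $\min n_i^D>0$.
- **(A4)** $u_i^0:=\sqrt{n_i^0}$ belongs to $u_i^D+H$.

For uniqueness we use one or both of the following:

- **(B1)** $M_i=\mu_iA_i$ with constants $\mu_i>0$.
- **(B2)** $A_i\in C^2(\overline\Omega)$. There is a compact set $\Sigma\subset\partial\Omega$ with $\mathcal H^{d-2}(\Sigma)<\infty$ such that $\partial\Omega\setminus\Sigma$ is of class $C^3$ and $\Gamma\setminus\Sigma$ is open and closed in $\partial\Omega\setminus\Sigma$.

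In the standard model $A_i$ and $M_i$ are constant scalars. Then (B1) holds, and (B2) holds for every Lipschitz polyhedron with polygonal contacts.

For $u=(u_1,\dots,u_m)$, let $V[u]$ be the variational solution of the Poisson problem in (1.1)–(1.2) with $n_i=u_i^2$. Set
$$a_i(v,\phi)=\int_\Omega A_i\nabla v\cdot\nabla\phi,\qquad P_i=\theta\log u_i^2+z_iV[u]+W_i.$$
The products $P_iu_i$ and $P_i^2u_i$ are defined to be zero where $u_i=0$. We construct solutions by iterating the step of [8].

**Problem 1.1 (An implicit time step).** *Given $\tau>0$ and $\bar u$, find bounded functions $u_i\in u_i^D+H$ and $F_i\in F_i^D+H$, with $\inf u_i>0$, such that for all $\phi\in H$*
$$\int(u_i^2-\bar u_i^2)\phi=-\tau\int u_i^2M_i\nabla F_i\cdot\nabla\phi,\qquad a_i(u_i,\phi)=\int(F_i-P_i)u_i\phi.\tag{1.3}$$

Our main result is Theorem 4.1. It gives a global weak solution for which both $\sqrt{n_i}$ and $\sqrt{n_i}F_i$ lie in $H^1(\Omega)$ at almost every time, so that all the conditions (1.2) have their usual variational meaning. Under (B1) and (B2), this is the only weak solution, it depends on the initial datum in a locally Lipschitz way, and the whole scheme converges to it. Under (B1) alone, the same holds within the class of admissible solutions defined in Section 3. We do not know whether every weak solution is admissible in that generality.

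The new ingredient is Proposition 5.2. If $u\ge0$ and $-\operatorname{div}(A\nabla u)=Fu$, it states that
$$\int|F|^3u^2+\int|\nabla(uF)|^2\le C\int u^2|\nabla F|^2+C\|u\|_{H^1}^2.\tag{1.4}$$
This holds on Lipschitz domains of any dimension, with measurable $A$ and mixed boundary conditions.

The other ingredients have precedents. Correcting the free energy by $-\int F^Dn$ is classical for drift-diffusion equations [5]. A one-step energy inequality of this kind, with the boundary potential acting as a price for exchanging mass, appears in [13, Section 5]. The monotonicity of the equation for $\sqrt n$ is the basis of [4, 12], and our admissibility condition adapts the supersolution formulation of [12]. Deriving the equation for $\sqrt n$ from that for $n$ is the strategy of [4]. The integrations by parts in Appendix A are a local, truncated form of those in [6, 7].

Section 2 explains the argument formally. Section 3 defines weak solutions and proves their stability. Section 4 contains the main theorem and the analysis of Problem 1.1. Inequality (1.4) is proved in Section 5, and Appendix A supplies an elliptic estimate needed in Section 3.

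## 2. Heuristics

This section is only a guide, and no proof depends on it. Take one species, $A=M=I$ and $P=0$. Write $u=\sqrt n$ and $w=uF=-\Delta u$.

### 2.1. The energy

Testing the continuity equation with $F-F^D$ gives
$$\frac d{dt}\int(|\nabla u|^2-F^Du^2)=-\int u^2\nabla F\cdot\nabla(F-F^D).$$
We therefore expect bounds for $u$ in $L^\infty(H^1)$ and for $u\nabla F$ in $L^2(L^2)$, at any voltage.

### 2.2. The square root

The function $u$ solves $2\partial_tu=\Delta w+w^2/u$. Two positive solutions with the same boundary data satisfy
$$\frac d{dt}\int(u-\tilde u)^2=-\int u\tilde u\,(F-\tilde F)^2 .$$
This computation uses $u,w\in H^1$ and never uses the Hessian of $u$.

### 2.3. The Bohm potential

With Neumann conditions,
$$\int|\nabla w|^2=\int u^2|\nabla F|^2+\int F^3u^2.$$
Only large positive values of $F$ are dangerous. A positive function cannot satisfy $-\Delta u\ge\lambda u$ on a cube much larger than $\lambda^{-1/2}$. Near a region where $F\approx\lambda$, then, either $F$ drops or $u$ almost vanishes. The first alternative costs dissipation. The second forces $F$ to be very negative somewhere, which also costs dissipation.

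## 3. Properties of weak solutions

We omit the index $i$ when one species is considered, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

We recall Stampacchia's lemma [10, Chapter II, Lemma B.1]. Suppose that $s\ge0$ is nonincreasing and $(l-k)s(l)\le Ns(k)^\alpha$ for $l>k\ge k_0$, with $\alpha>1$. Then $s$ vanishes beyond $k_0+C_\alpha Ns(k_0)^{\alpha-1}$. Together with $H^1\subset L^6$, this gives, for $v\in H^1$ and $k_0\geq 0$,
$$\|\nabla(v-k)_+\|_2^2\le\int|h|(v-k)_+\quad\forall k\ge k_0\quad\Longrightarrow\quad v\le k_0+C(\|v\|_2+\|h\|_2).\tag{3.1}$$
In particular,
$$\|V[u]\|_{H^1}+\|V[u]\|_\infty\le C(1+\|u\|_{H^1}^2).\tag{3.2}$$

We call $(u,w)=(u_i,w_i)_{i\le m}$ a **weak solution** of (1.1)–(1.2) if, for every $i$ and $T>0$:

- $0\le u_i\in C([0,T];L^2)$ and $u_i(0)=u_i^0$;
- $u_i-u_i^D\in L^\infty(0,T;H)$ and $w_i-u_i^DF_i^D\in L^2(0,T;H)$;
- $J_i:=u_i\nabla w_i-w_i\nabla u_i$ equals $u_ig_i$ for some $g_i\in L^2((0,T)\times\Omega)^d$;
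- for all $\phi\in H$,
$$a_i(u_i,\phi)=\int(w_i-P_iu_i)\phi\quad\text{for a.e. }t,\tag{3.3}$$
$$\frac d{dt}\int u_i^2\phi=-\int M_iJ_i\cdot\nabla\phi\quad\text{in }\mathcal D'(0,T).\tag{3.4}$$

Thus $u,w,J,g$ stand for $\sqrt n$, $\sqrt nF$, $n\nabla F$ and $\sqrt n\nabla F$. The third condition says that the dissipation is finite. Lemma 3.1 shows that the integral in (3.4) makes sense.

Define
$$\mathcal N=\frac{w(w-Pu)}u=\frac{(w-Pu/2)^2}u-\frac{P^2u}4.\tag{3.5}$$
Where $u=0$, we set $\mathcal N=0$ if $w=0$ and $\mathcal N=+\infty$ otherwise. By (3.2), the lower bound $-P^2u/4$ belongs to $L^\infty(0,T;L^2)$.

Under (B1), a weak solution is **admissible** if every species satisfies
$$\frac2\mu\Big[\int u\psi\Big]_s^t+\int_s^ta(w,\psi)\ge\int_s^t\!\!\int\mathcal N\psi\qquad\text{for }0\le s<t,\quad0\le\psi\in H.\tag{3.6}$$
In that case $w=0$ a.e. on $\{u=0\}$, and so $\mathcal Nu=w(w-Pu)$.

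**Lemma 3.1 (Integrability and chain rule).** *Let $(u,w)$ be a weak solution.*

*(i) We have $u\in L^4(0,T;L^\infty)$ and $J\in L^{4/3}(0,T;L^2)$.*

*(ii) For a.e. $t$ and all $\zeta\in H\cap L^\infty$,*
$$\int AJ\cdot\nabla\zeta=a(w,u\zeta)-\int w(w-Pu)\zeta.\tag{3.7}$$

*(iii) Let $s\mapsto\ell(\sqrt s)$ be bounded and Lipschitz on $[0,\infty)$. Put $\beta(r)=r\ell(r)$ and $\hat\beta(r)=\int_0^r\beta$. If $c\in\mathbb R$, $\psi\in H^1\cap L^\infty$ and $c+\ell(u^D)\psi\in H$, then*
$$\frac d{dt}\int\big(cu^2+2\hat\beta(u)\psi\big)=-\int MJ\cdot\nabla\big(c+\ell(u)\psi\big).\tag{3.8}$$

*Proof.* Testing (3.3) with $w-u^DF^D$ gives $\|w\|_2^2\le C(1+\|w\|_{H^1})$. By (3.1), $\|u\|_\infty\le C(1+\|w\|_2)$. This proves (i).

For a.e. $t$, the function $u$ is bounded, so $w\nabla u=u(\nabla w-g)\in L^2$. Test (3.3) with $\zeta$ times a truncation of $w$, and remove the truncation. We get
$$\int\zeta A\nabla u\cdot\nabla w+\int wA\nabla u\cdot\nabla\zeta=\int w(w-Pu)\zeta,$$
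which is (3.7).

For (iii), let $n^\epsilon$ and $J^\epsilon$ be mollifications in time of $u^2$ and $J$. Since $n^\epsilon-n^D\in H$, the function $\zeta^\epsilon=c+\ell(\sqrt{n^\epsilon})\psi$ takes values in $H$. By (i), it is bounded in $L^4(H)$ and converges weakly there to $c+\ell(u)\psi$, while $J^\epsilon\to J$ in $L^{4/3}(L^2)$, locally in time. Test the mollified equation (3.4) with $\zeta^\epsilon$ and let $\epsilon\to0$. ∎

We want to use a second solution as a test function in (3.6). It does not vanish on $\Gamma$, and the next lemma deals with this.

**Lemma 3.2 (Variational inequality).** *Assume (B1), and let $(u,w)$ be admissible. If $0\le v\in(u^D+H)\cap L^\infty$, then for $0\le s<t\le T$,*
$$\frac1\mu\Big[\|u-v\|_2^2\Big]_s^t+\int_s^ta(w,u-v)\le\int_s^t\!\!\int\mathcal N(u-v).\tag{3.9}$$

*Proof.* Let $\delta=\min u^D$ and $\beta(r)=\min\{(2r/\delta-1)_+,1\}$. Apply (3.7) and (3.8) with $c=1$ and $\psi=-v$:
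$$\frac1\mu\Big[\int \big(u^2-2\hat\beta(u)v\big)\Big]_s^t+\int_s^ta(w,u-\beta(u)v)=\int_s^t\!\!\int\mathcal N(u-\beta(u)v).\tag{3.10}$$
Apply them again with $c=0$ and $0\le\psi\in H\cap L^\infty$, and subtract the result from (3.6). With $\alpha=1-\beta(u)$, we obtain
$$\frac2\mu\Big[\int(u-\hat\beta(u))\psi\Big]_s^t+\int_s^ta(w,\alpha\psi)\ge\int_s^t\!\!\int\mathcal N\alpha\psi.\tag{3.11}$$
It suffices to extend (3.11) to $\psi=v$, since subtracting it from (3.10) then gives (3.9).

We have $\alpha\in L^2(0,T;H)$. Hence $\phi=(\int_0^T\alpha^2dt)^{1/2}$ belongs to $H$, as one sees by expanding $\alpha$ in an orthonormal basis of $L^2(0,T)$. Put $\chi_j=\min\{j\phi,1\}$ and take $\psi=v\chi_j$. Then $\chi_j\uparrow1_{\{\phi>0\}}$ and
$$\int_0^T\!\!\int\alpha^2|\nabla\chi_j|^2\le\int_{\{0<\phi<1/j\}}|\nabla\phi|^2\to0 .$$
Since $\alpha=0$ a.e. on $(0,T)\times\{\phi=0\}$, it follows that $\alpha v\chi_j\to\alpha v$ in $L^2(0,T;H^1)$. On $\{\phi=0\}$ we have $u\ge\delta$ at every time, so $u-\hat\beta(u)$ is constant there and does not contribute to the first term of (3.11). The right-hand side passes to the limit by (3.5) and monotone convergence. ∎

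**Proposition 3.3 (Hellinger stability).** *Assume (B1). Two admissible solutions with the same boundary data satisfy*
$$\|u(t)-\tilde u(t)\|_2\le e^{Ct}\|u^0-\tilde u^0\|_2\qquad(0\le t\le T).$$
*The constant $C$ depends only on the data in (A1)–(A3) and on the norms of $u,\tilde u$ in $L^\infty(0,T;H^1)$.*

*Proof.* We double the time variable. For a.e. $s$, use (3.9) for $u(t)$ with $v=\tilde u(s)$. For a.e. $t$, use it for $\tilde u(s)$ with $v=u(t)$. Test both inequalities with $\xi(\frac{t+s}2)\rho_\epsilon(t-s)$, where $0\le\xi\in C_c^\infty(0,T)$ and $\rho_\epsilon$ is a mollifier, and add them.

Let $\epsilon\to0$. The term $-(\mathcal N+P^2u/4)(t)\,\tilde u(s)$ and its symmetric counterpart are nonpositive, so Fatou's lemma applies to them. All other terms converge. Thus, in $\mathcal D'(0,T)$,
$$\frac1\mu\frac d{dt}\|u-\tilde u\|_2^2\le-a(w-\tilde w,u-\tilde u)+\int(\mathcal N-\tilde{\mathcal N})(u-\tilde u).$$
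Since $w-\tilde w\in H$, equation (3.3) shows that the right-hand side is the integral of
$$-(w-\tilde w)(w-Pu-\tilde w+\tilde P\tilde u)+(\mathcal N-\tilde{\mathcal N})(u-\tilde u).$$
This expression vanishes a.e. where $u\tilde u=0$. Elsewhere, with $F=w/u$ and $\tilde F=\tilde w/\tilde u$, it equals
$$-u\tilde u(F-\tilde F)^2+u\tilde u(F-\tilde F)(P-\tilde P)\le\tfrac14u\tilde u(P-\tilde P)^2 .$$
Now $u\tilde u(\log u-\log\tilde u)^2\le(u-\tilde u)^2$. Moreover, $\int u\tilde u(V-\tilde V)^2\le\|u\|_3\|\tilde u\|_3\|V-\tilde V\|_6^2$, and
$$\|V-\tilde V\|_6\le C\sum_j\|u_j^2-\tilde u_j^2\|_{6/5}\le C\sum_j\|u_j+\tilde u_j\|_3\|u_j-\tilde u_j\|_2 .$$
Sum over the species and apply Gronwall's lemma. ∎

**Proposition 3.4 (Automatic admissibility).** *Under (B1) and (B2), every weak solution is admissible.*

*Proof.* Let $\mathcal T$ be the space of Lipschitz functions on $\overline\Omega$ whose support avoids the closed set $\Gamma\cup\Sigma$. For $\delta>0$ put
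$$f=\frac1{\max\{u,\delta\}},\qquad\gamma=1_{\{u<\delta\}},\qquad y=\frac{A\nabla u\cdot\nabla u}u1_{\{u>0\}}.\tag{3.12}$$
Then $\nabla f=(\gamma-1)f\nabla u/u$. On $\{u>0\}$, the field $w\nabla u/u=\nabla w-g$ is square integrable. On $\{u=0\}$, Lemma A.1 gives $w=0$ a.e., and hence $\nabla w=0$ a.e.

Let $\ell_\delta(r)=\int_r^\infty(q\max\{q,\delta\})^{-1}dq$. The function $\beta_\delta(r)=r\ell_\delta(r)$ takes values in $[0,1]$, vanishes at $0$, and equals $1$ for $r\ge\delta$. Use (3.8) with $c=0$, $\psi\in\mathcal T$ and $\ell(r)=\ell_\delta(\max\{r,\sigma\})$. Since $J=ug$, dominated convergence as $\sigma\to0$ gives
$$\frac2\mu\Big[\int\hat\beta_\delta(u)\psi\Big]_s^t=\int_s^t\!\!\int\big(\psi fAg\cdot\nabla u-\beta_\delta(u)Ag\cdot\nabla\psi\big).$$
Write $Ag\cdot\nabla u=A\nabla w\cdot\nabla u-wy$, and test (3.3) with $\psi fw\in H$. With $h=w-Pu$, the last identity becomes
$$\int_s^t\!\!\int\psi fw(h-\gamma y)=\frac2\mu\Big[\int\hat\beta_\delta(u)\psi\Big]_s^t+\int_s^t\!\!\int A\big(\beta_\delta(u)g+fw\nabla u\big)\cdot\nabla\psi.\tag{3.13}$$
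As $\delta\to0$, the right-hand side tends to the left-hand side of (3.6), by dominated convergence. In particular it is bounded.

Take $\psi=\chi^4$, with $\chi$ as in Lemma A.1. Since $w=h+Pu$ and
$$f|Pu|(|h|+y)\le\epsilon f(h^2+y^2)+C_\epsilon P^2u,$$
that lemma and (3.13) bound $\iint\chi^4f(h^2+y^2)$ uniformly in $\delta$. By monotone convergence and a finite covering, $|\psi|(w^2+h^2+y^2)/u$ is integrable on $\{u>0\}$ for every $\psi\in\mathcal T$. The left-hand side of (3.13) therefore tends to $\iint\mathcal N\psi$. This proves (3.6), with equality, for $\psi\in\mathcal T$.

It remains to note that $\mathcal T$ is dense in $H$. The set $\Sigma$ has zero $H^1$ capacity, so a bounded element of $H$ can be approximated by elements vanishing near $\Sigma$. A partition of unity splits such an element into a function in $H^1_0(\Omega)$ and a function supported away from $\Gamma\cup\Sigma$. Both are limits of elements of $\mathcal T$. By taking positive parts, nonnegative functions have nonnegative approximations. Since $w\in L^2(0,T;H^1)$, Fatou's lemma now gives (3.6) for all $0\le\psi\in H$. ∎

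## 4. Existence and uniqueness

For small $\tau>0$, start from $u^{\tau,0}_i=\min\{\max\{u_i^0,\tau\},1/\tau\}$. Let $(u^{\tau,k},F^{\tau,k})$ be a solution of Problem 1.1 with $\bar u=u^{\tau,k-1}$, as given by Proposition 4.3 below. If $\theta=0$, we replace $\theta$ by $\tau$ in that problem. For $(k-1)\tau<t\le k\tau$, set
$$u^\tau(t)=u^{\tau,k},\qquad w^\tau(t)=u^{\tau,k}F^{\tau,k},\qquad g^\tau(t)=u^{\tau,k}\nabla F^{\tau,k}.$$

**Theorem 4.1.** *Assume (A1)–(A4).*

*(i) Problem (1.1)–(1.2) has a global weak solution. Every sequence $\tau\to0$ has a subsequence along which, for all $T$,*
$$u^\tau\to u\ \text{ in }L^\infty(0,T;L^4)\cap L^2(0,T;H^1),\qquad w^\tau\rightharpoonup w\ \text{ in }L^2(0,T;H^1),$$
*where $(u,w)$ is a weak solution.*

*(ii) Under (B1), there is exactly one admissible weak solution, and the whole family $(u^\tau,w^\tau)$ converges to it. The admissible solutions with initial data $u^0$ and $\tilde u^0$ satisfy*
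$$\sup_{t\le T}\|u(t)-\tilde u(t)\|_2\le C\|u^0-\tilde u^0\|_2,$$
*where $C$ depends only on $T$, the data in (A1)–(A3), and the $H^1$ norms of $u^0$ and $\tilde u^0$.*

*(iii) Under (B1) and (B2), there is exactly one weak solution.*

**Remark 4.2.** The choice $m=1$, $\Gamma=\emptyset$, $A=M=I$, $\theta=z=W=0$ gives the DLSS equation with Neumann conditions, and the proof of Proposition 3.3 then gives $C=0$. So, for $d\le3$ and data of finite Fisher information, the Hellinger contraction of [12] holds on all bounded Lipschitz domains.

We first solve Problem 1.1. With $U=V[u]-V[0]$, the free energy is
$$E(u)=\sum_i\Big(a_i(u_i,u_i)+\int\big[\theta(u_i^2\log u_i^2-u_i^2+1)+(W_i+z_iV[0])u_i^2\big]\Big)+\frac12\int K\nabla U\cdot\nabla U .$$
Let $N=\max_i\|n_i^D\|_\infty$ and $R=1+\max_i\|W_i+z_iV[0]-F_i^D\|_\infty$. Define $\Upsilon$ by $\Upsilon(0)=N+1$ and $\Upsilon'(s)=\min\{(s-N)_+,1\}$. Then $\Upsilon$ is convex and $\Upsilon(s)\ge s$. Therefore
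$$\mathcal E(u):=E(u)+\sum_i\int\big(R\Upsilon(u_i^2)-F_i^Du_i^2\big)\ge\kappa^{-1}\|u\|_{H^1}^2 .$$

**Proposition 4.3 (Solvability of one step).** *There is a constant $C_0$, depending on the data but not on $\theta$, with the following property. Let $\theta>0$ and $\tau\le1/(2C_0)$. Let $\bar u_i\in u_i^D+H$ be bounded, with $\inf\bar u_i>0$. Then Problem 1.1 has a solution satisfying*
$$(1-C_0\tau)\mathcal E(u)+\frac\tau{2\kappa}\sum_i\int u_i^2|\nabla F_i|^2\le\mathcal E(\bar u).\tag{4.1}$$

*Proof.* We impose the constraint $|F_i|\le\Lambda$, where $\Lambda\ge R+\max_i\|F_i^D\|_\infty$, and then show that it is inactive for large $\Lambda$.

*Step 1: the density as a function of $F$.* Let $\mathcal B=\{F\in L^2(\Omega)^m:|F_i|\le\Lambda\}$. For $F\in\mathcal B$, minimize
$$E(u)-\sum_i\int F_iu_i^2\qquad\text{over }u_i\in u_i^D+H.\tag{4.2}$$
The functional is coercive because $\theta>0$, and it is unchanged when $u_i$ is replaced by $|u_i|$. Hence it has a nonnegative minimizer $u[F]$. This minimizer is unique, because the functional is strictly convex in $(u_i^2)_i$. It solves the second equation in (1.3). The family $u[F]$ is bounded in $H^1$, and uniqueness implies that $F\mapsto u[F]$ is continuous in $L^2$.

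We claim that
$$F_i-z_iV-W_i\ge-c\quad\Longrightarrow\quad u_i\ge\min\{\min u_i^D,e^{-c/(2\theta)}\}.\tag{4.3}$$
Let $s>0$ be smaller than this minimum, and test the equation with $\phi=(s-u_i)_+$. We get $-a_i(\phi,\phi)=\int(F_i-P_i)u_i\phi$, where $F_i-P_i>0$ on $\{0<u_i<s\}$. So $\phi$ is constant and $u_i\phi=0$. Thus either $u_i\ge s$ or $u_i\equiv0$.

In the second case $\Gamma$ is a null set. Replacing $u_i$ by a small constant $\epsilon$ then changes (4.2) by $\theta|\Omega|\epsilon^2\log\epsilon^2+O(\epsilon^2)<0$, which is impossible. This proves (4.3). Testing with $(u_i-s)_+$ for large $s$ gives an upper bound. By (3.2), both bounds are uniform on $\mathcal B$.

*Step 2: the constrained problem.* Let $\mathcal K_i=\{G\in F_i^D+H:|G|\le\Lambda\}$. Given $F\in\mathcal B$ and $u=u[F]$, let $\hat F_i$ be the unique minimizer on $\mathcal K_i$ of
$$G\mapsto\int\Big(\frac12u_i^2M_i\nabla G\cdot\nabla G+\frac12(G-F_i)^2+\frac{u_i^2-\bar u_i^2}\tau G\Big).$$
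By Step 1, $\hat F$ is bounded in $H^1$. Weak lower semicontinuity and uniqueness show that $F\mapsto\hat F$ is continuous in $L^2$. Schauder's theorem gives a fixed point, which satisfies
$$\int u_i^2M_i\nabla F_i\cdot\nabla(G-F_i)+\frac1\tau\int(u_i^2-\bar u_i^2)(G-F_i)\ge0\qquad\forall G\in\mathcal K_i.\tag{4.4}$$

*Step 3: the energy inequality.* Take $G_i=F_i^D-R\Upsilon'(u_i^2)\in\mathcal K_i$. Minimality in (4.2) and convexity of $\Upsilon$ give
$$\sum_i\int(u_i^2-\bar u_i^2)(F_i-G_i)\ge\mathcal E(u)-\mathcal E(\bar u).$$
Also, $u_i|\nabla G_i|\le C(u_i+|\nabla u_i|)$. Now (4.4) and Young's inequality yield (4.1).

In the rest of the proof, constants may depend on $\tau,\theta,\bar u$, but not on $\Lambda$. By (4.1) and (3.2), $\|u\|_{H^1}+\|V\|_\infty\le C$.

*Step 4: a lower bound for $F$.* For $k\ge\|F^D\|_\infty$, put $\psi=(-k-F)_+\in H$. Taking $G=F+\psi$ in (4.4) gives
$$\int u^2A\nabla\psi\cdot\nabla\psi\le\frac{\kappa^2}\tau\int(u^2-\bar u^2)\psi .$$
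Testing the equation for $u$ with $u\psi^2$ gives
$$a(u\psi,u\psi)+\|u\psi\|_2^2=\int u^2A\nabla\psi\cdot\nabla\psi+\int(F-P+1)u^2\psi^2 .$$
Since $sn-\theta n\log n\le\theta e^{s/\theta}$, we have $(F-P+1)u^2\le Ce^{F/\theta}$. As $F=-k-\psi$ where $\psi>0$, the last integrand is at most $Ce^{-k/\theta}\psi$.

Let $c_0=\frac12\inf\bar u$ and $S_k=\{F<-k,\ u>c_0\}$. For $k\ge k_0$, with $k_0$ independent of $\Lambda$, we conclude that
$$\|u\psi\|_{H^1}^2\le C\int(u^2-c_0^2)\psi\le C\int_{S_k}u^2\psi\le C\|u\|_6\|u\psi\|_6|S_k|^{2/3}.\tag{4.5}$$
Hence $(l-k)|S_l|^{1/6}\le C|S_k|^{2/3}$ for $l>k\ge k_0$. By Stampacchia's lemma, $|S_{k_1}|=0$ for some $k_1\le C$. Then (4.5) with $k=k_1$ gives $\psi=0$, that is, $F\ge-C$. By (4.3), $u\ge1/C$.

*Step 5: an upper bound for $F$.* Corollary 5.3 and (4.1) give $\|uF\|_2\le C$, and so $\|F\|_2\le C$. Taking $G=\min\{F,k\}$ in (4.4), for $k\ge\|F^D\|_\infty$, gives $\|\nabla(F-k)_+\|_2^2\le C\int(F-k)_+$. By (3.1), $F\le C$.

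For large $\Lambda$, therefore, $F\pm\epsilon\phi\in\mathcal K$ whenever $\phi\in H\cap L^\infty$ and $\epsilon$ is small. By density, (4.4) gives the first equation in (1.3). ∎

*Proof of Theorem 4.1.* Fix $T$. The numbers $\mathcal E(u^{\tau,0})$ are bounded. Iterating (4.1), and then applying (3.2) and Corollary 5.3 at each step, we find
$$\|u^\tau\|_{L^\infty(0,T;H^1)}+\|g^\tau\|_{L^2(0,T;L^2)}+\|w^\tau\|_{L^2(0,T;H^1)}\le C.\tag{4.6}$$
Parts (i) and (ii) of Lemma 3.1 do not use (3.4), so they apply to the discrete solutions. In particular,
$$J^\tau=u^\tau g^\tau=u^\tau\nabla w^\tau-w^\tau\nabla u^\tau\tag{4.7}$$
is bounded in $L^{4/3}(0,T;L^2)$.

For $\zeta\in C_c^1(\Omega)$ with $|\nabla\zeta|\le1$, equation (1.3) gives
$$\Big|\int\big(u^\tau(t)^2-u^\tau(s)^2\big)\zeta\Big|\le C(|t-s|+\tau)^{1/2}.$$
The set $\{v\ge0:\|v\|_{H^1}\le C\}$ is compact in $L^4$. On this set, the supremum of $\int(v^2-\tilde v^2)\zeta$ over such $\zeta$ is a continuous metric, hence uniformly equivalent to the $L^4$ distance. By the Arzelà–Ascoli argument [1, Proposition 3.3.1], a subsequence of $u^\tau$ converges in $L^4$, uniformly on $[0,T]$, to a continuous curve $u$ with $u(0)=u^0$.

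It follows that $P^\tau u^\tau\to Pu$ and $(P^\tau)^2u^\tau\to P^2u$ in $L^2((0,T)\times\Omega)$. By (4.6), we may assume that $w^\tau\rightharpoonup w$ in $L^2(H^1)$ and $g^\tau\rightharpoonup g$ in $L^2(L^2)$. The boundary values of $u^\tau$ and $w^\tau$ pass to the limit, and so does (3.3). Furthermore,
$$\int_0^Ta(u^\tau,u^\tau-u)=\int_0^T\!\!\int(w^\tau-P^\tau u^\tau)(u^\tau-u)\to0,$$
so $u^\tau\to u$ in $L^2(0,T;H^1)$. All products in (4.7) now converge weakly, and $J^\tau\rightharpoonup J=ug$ in $L^{4/3}(0,T;L^2)$. Summing the first equation in (1.3) over the time steps and passing to the limit gives (3.4). A diagonal argument in $T$ proves (i).

Assume (B1), and let $0\le\psi\in H\cap L^\infty$. Test (1.3) with $\psi/u$. Using (3.7) and $(u^2-\bar u^2)/u\le2(u-\bar u)$, we obtain
$$\frac2\mu\int(u^{\tau,k}-u^{\tau,k-1})\psi+\tau a(w^{\tau,k},\psi)\ge\tau\int\mathcal N^{\tau,k}\psi .$$
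Sum over $k$. The function $(r,p)\mapsto p^2/r$, with our convention at $r=0$, is convex and lower semicontinuous. By (3.5), we may therefore pass to the limit and get (3.6). Truncation removes the restriction $\psi\in L^\infty$.

Thus every limit is admissible. Since $u$ determines $w$ through (3.3), Proposition 3.3 and (4.6) give (ii). Finally, (iii) follows from (ii) and Proposition 3.4. ∎

## 5. Properties of the Bohm potential

This section is independent of the previous ones. In the first two statements the dimension $d$ is arbitrary. The first lemma makes the alternative of Section 2.3 precise, using Moser's logarithmic test function.

**Lemma 5.1 (Estimate on a cube).** *Let $Q=(0,1)^d$. There is $L=L(d,\kappa)$, and for every $\sigma>0$ there is $c=c(d,\kappa,\sigma)>0$, such that the following holds. Let $A$ be measurable and symmetric, with eigenvalues in $[\kappa^{-1},\kappa]$. Let $u,\eta\in H^1(Q)\cap L^\infty$ and $q\in L^\infty(Q)$ satisfy $u\ge0$, $0\le\eta\le1$, and*
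$$-\operatorname{div}(A\nabla u)=qu\ \text{ in }\mathcal D'(Q),\qquad q\ge L\ \text{ a.e. on }\{\eta>0\}.$$
*Then*
$$\int_Qu^2\eta^2\le\sigma\int_Q|\nabla(u\eta)|^2+\frac1c\int_Qu^2|\nabla\eta|^2+\frac1c\int_{\{q<-c\}}q^2u^2 .$$

*Proof.* Fix a nonzero $\chi_0\in C_c^\infty(Q)$, and choose $L$ so that $L\int\chi_0^2>2\kappa\int|\nabla\chi_0|^2$. Suppose that, for some $\sigma$, the conclusion fails with $c=1/j$ for data $A_j,u_j,\eta_j,q_j$.

Normalize $u_j$ so that $\phi_j=u_j\eta_j$ has unit $L^2$ norm. Then $\phi_j$ is bounded in $H^1$. Along a subsequence, it converges in $L^2$ to some $0\le\phi\in H^1$ with $\|\phi\|_2=1$. Moreover,
$$\|u_j\nabla\eta_j\|_2\to0,\qquad(q_j)_-u_j\le u_j/j+r_j\quad\text{with }\|r_j\|_2\to0 .$$

Fix $\delta>0$ and $\chi\in C_c^\infty(Q)$, and test the equation with $\chi^2/(u_j+\delta)$. Young's inequality gives
$$\int\chi^2\frac{(q_j)_+u_j}{u_j+\delta}+\frac1{2\kappa}\int\chi^2|\nabla\log(u_j+\delta)|^2\le2\kappa\int|\nabla\chi|^2+o(1).$$
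Since $0\le\eta_j\le1$ and $q_j\ge L$ on $\{\eta_j>0\}$,
$$\frac{(q_j)_+u_j}{u_j+\delta}\ge\frac{L\phi_j}{\phi_j+\delta},\qquad|\nabla\log(\phi_j+\delta)|\le|\nabla\log(u_j+\delta)|+\frac{u_j|\nabla\eta_j|}\delta .$$
Letting $j\to\infty$, we obtain for all $\delta$ and $\chi$
$$L\int\chi^2\frac\phi{\phi+\delta}+\frac1{2\kappa}\int\chi^2|\nabla\log(\phi+\delta)|^2\le2\kappa\int|\nabla\chi|^2.\tag{5.1}$$

Suppose that $\{\phi=0\}$ has positive measure. Choose a cube $Q'\Subset Q$ that meets both $\{\phi=0\}$ and $\{\phi>0\}$ in positive measure. The function $\log(1+\phi/\delta)$ vanishes on the first set. By (5.1) and Poincaré's inequality, it is bounded in $L^2(Q')$ uniformly in $\delta$. But it tends to infinity on the second set as $\delta\to0$.

Hence $\phi>0$ a.e. Letting $\delta\to0$ in (5.1) with $\chi=\chi_0$ now contradicts the choice of $L$. ∎

**Proposition 5.2 (Dissipation inequality).** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $\Gamma\subset\partial\Omega$ a Borel set, and $A$ as in (A2). Let $u,F\in H^1\cap L^\infty$, $u\ge0$, and $b\in L^\infty$ satisfy*
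$$a(u,\phi)=\int(F+b)u\phi\qquad\forall\phi\in H.$$
*Suppose that $k\ge1$, $|b|\le k$ in $\Omega$, and $|F|\le k$ on $\Gamma$. Then, with $C=C(\Omega,\kappa)$,*
$$\int|F|^3u^2+\int|\nabla(uF)|^2\le C\int u^2|\nabla F|^2+Ck^3\|u\|_{H^1}^2 .$$

*Proof.* Write $D=\int u^2|\nabla F|^2$. For $\eta\in H\cap L^\infty$, the test function $u\eta^2$ gives the ground state identity
$$a(u\eta,u\eta)=\int u^2A\nabla\eta\cdot\nabla\eta+\int(F+b)u^2\eta^2.\tag{5.2}$$

*The negative part.* Take $\eta=(-F-2k)_+$. Where $\eta>0$ we have $F+b\le F/2<0$. So (5.2) gives $\int|F|u^2\eta^2\le2\kappa D$, and consequently
$$\int(F_-+k)^3u^2\le CD+Ck^3\|u\|_2^2.\tag{5.3}$$

*The positive part.* The domain is a finite union of bi-Lipschitz images of $Q$. Given $r\in(0,1]$, divide $Q$ into $\lceil1/r\rceil^d$ equal cubes. This produces maps $\Phi_\alpha:Q\to\Omega$ whose images cover $\Omega$ up to a null set, with overlap at most $p$, and such that $\Phi_\alpha/r$ is $p$-bi-Lipschitz. Here $p$ depends only on $\Omega$.

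The function $u\circ\Phi_\alpha$ solves an equation of the form in Lemma 5.1, with ellipticity constant depending only on $\kappa,p,d$, and with
$$q=r^{2-d}|\det D\Phi_\alpha|\,(F+b)\circ\Phi_\alpha .$$
Let $L$ be the corresponding constant. For $\lambda\ge\lambda_0:=2k+2Lp^d$, choose
$$r^2=2Lp^d/\lambda,\qquad\eta=\min\{(F/\lambda-1)_+,1\}\in H.$$
Where $\eta>0$ we have $F+b\ge\lambda/2$, and hence $q\ge L$.

Put $D_\lambda=\int_{\{\lambda<F<2\lambda\}}u^2|\nabla F|^2$. By (5.2),
$$\int|\nabla(u\eta)|^2\le C\lambda^{-2}D_\lambda+C\int_{\{F>\lambda\}}Fu^2 .$$
Apply Lemma 5.1 on each cell, change variables, and sum. Using the last estimate, we get
$$\int_{\{F>2\lambda\}}u^2\le\frac{C\sigma}\lambda\int_{\{F>\lambda\}}Fu^2+\frac{C_\sigma}{\lambda^3}D_\lambda+\frac{C_\sigma}{\lambda^2}\int_{\{F+b<-\lambda/C_\sigma\}}(F+b)^2u^2,$$
where $C$ does not depend on $\sigma$. Multiply by $\lambda^2$ and integrate over $(\lambda_0,\infty)$. Since $\int_0^\infty D_\lambda\,d\lambda/\lambda\le D\log2$, Fubini's theorem gives
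$$\frac1{24}\int F_+^3u^2-\lambda_0^3\|u\|_2^2\le C\sigma\int F_+^3u^2+C_\sigma D+C_\sigma\int(F_-+k)^3u^2 .$$
Fix $\sigma$ with $C\sigma\le1/48$. Together with (5.3), this proves the bound for $\int|F|^3u^2$.

*The gradient.* Let $F_k$ be the truncation of $F$ at the levels $\pm k$. Identity (5.2) with $\eta=F-F_k$ bounds $\int|\nabla(u(F-F_k))|^2$ by $CD+C\int|F|^3u^2$. Finally, $|\nabla(uF_k)|\le k|\nabla u|+u|\nabla F|$. ∎

**Corollary 5.3 (Bound for the quasi-Fermi potential).** *Assume (A1)–(A3). Let $u\in u^D+H$ and $F\in F^D+H$ be bounded, with $\inf u>0$ and*
$$a(u,\phi)=\int(F-\theta\log u^2+b)u\phi\qquad\forall\phi\in H.$$
*Then $\|uF\|_{H^1}^2\le C\big(1+\int u^2|\nabla F|^2\big)$. The constant depends only on $\Omega,\kappa,u^D,F^D$ and on upper bounds for $\theta$, $\|b\|_\infty$ and $\|u\|_{H^1}$.*

*Proof.* Put $B=F-2\theta\log u$. Since $u\nabla B=u\nabla F-2\theta\nabla u$, Proposition 5.2 gives the stated bound for $uB$.

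Let $\Theta(r)=\int_1^r(1+\log s)^2ds$, so that $|\Theta(r)|\le C(1+r^2)$. Testing the equation with $\Theta(u)-\Theta(u^D)$ gives $\int|\nabla(u\log u)|^2\le C(1+\|uB\|_2)$. The result follows from $uF=uB+2\theta u\log u$. ∎

## Appendix A. A local second-order estimate

We use the space $\mathcal T$ and the notation (3.12) from the proof of Proposition 3.4.

**Lemma A.1 (Estimate away from contacts and edges).** *Assume (B2), and let $x_0\in\overline\Omega\setminus(\Gamma\cup\Sigma)$. There are $0\le\chi\in\mathcal T$, with $\chi(x_0)>0$, and $C>0$ with the following property. Let $0\le u\in H^1$ and $h\in L^2$ satisfy $a(u,\phi)=\int h\phi$ for all $\phi\in H$. Then $h=0$ a.e. on $\{u=0,\ \chi>0\}$, we have $\chi^2y\in L^2$, and for every $\delta>0$*
$$\int\chi^4f(h^2+y^2)\le C\int\chi^4fh(h-\gamma y)+C\int u .$$

*Proof.* We first reduce to an interior estimate. If $x_0\in\partial\Omega$, let $\pi$ be a local $C^3$ parametrization of the boundary. Use the $C^2$ coordinates
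$$\Phi(\xi',\xi_d)=\pi(\xi')-\xi_d\,(A\nu)(\pi(\xi')).$$
With $\omega=|\det D\Phi|$, the equation becomes $-\operatorname{div}(\tilde A\nabla u)=\omega h$, where $\tilde A=\omega D\Phi^{-1}AD\Phi^{-T}$, with the natural boundary condition on $\{\xi_d=0\}$. On that plane $\tilde Ae_d$ is parallel to $e_d$. Hence the even extension of $u$ solves an equation with Lipschitz coefficients in a ball. The change of variables multiplies both $h$ and $y$ by $\omega$.

We may thus assume that $-\operatorname{div}(A\nabla u)=h$ in a ball and that $A$ is Lipschitz. We take for $\chi$ a smooth radial cutoff with $0\le\chi\le1$. The weight $\chi^4$ is replaced by $\psi=\chi^4/\omega$, which satisfies $|\nabla\psi|\le C\chi^3$. Interior regularity gives $u\in H^2_{\rm loc}$. In particular, $h=0$ a.e. on $\{u=0\}$.

Let $X=A^{1/2}D^2uA^{1/2}$. Let $e$ be a unit vector parallel to $A^{1/2}\nabla u$, and put $X_e=Xe\cdot e$. Then $h=-\operatorname{tr}X+O(|\nabla u|)$. In the sense of distributions,
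$$\operatorname{div}\big((\operatorname{tr}X)A\nabla u-AD^2uA\nabla u\big)=(\operatorname{tr}X)^2-|X|^2+O(|\nabla u||X|),\tag{A.1}$$
$$\operatorname{div}(yA\nabla u)=(\operatorname{tr}X+2X_e)y-y^2+O(|\nabla u|y).\tag{A.2}$$
In (A.1) the third derivatives cancel, so the identity extends from smooth functions to $H^2_{\rm loc}$. Identity (A.2) holds first with $y_\sigma=A\nabla u\cdot\nabla u/(u+\sigma)$ in place of $y$. Testing it with the square of a cutoff bounds $y_\sigma$ in $L^2_{\rm loc}$, as in [11]. We may then let $\sigma\to0$.

Test (A.1) and (A.2) with $\psi f$, recalling that $\nabla f=(\gamma-1)f\nabla u/u$. Both
$$\int\psi f\big[(\operatorname{tr}X)^2-|X|^2+(\gamma-1)(\operatorname{tr}X-X_e)y\big]\quad\text{and}\quad\int\psi f\big[(\operatorname{tr}X+2X_e)y+(\gamma-2)y^2\big]$$
are then $O(\mathcal R)$, where
$$\mathcal R=\int\chi^3f|\nabla u|\,(|X|+y+|\nabla u|).$$
Subtracting the first integral and half of the second from $\int\psi fh(h-\gamma y)$, we find
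$$\int\psi fh(h-\gamma y)=\int\psi f\Big[|X|^2+\tfrac12y\operatorname{tr}X+(\gamma-2)X_ey+\big(1-\tfrac\gamma2\big)y^2\Big]+O(\mathcal R).$$
For $\gamma\in\{0,1\}$, the bracket equals
$$\Big|X+y\Big(\frac14I+\frac{\gamma-2}2\,e\otimes e\Big)\Big|^2+\frac{8-d}{16}\,y^2,$$
which is at least $c(|X|+y)^2$.

Put $S=\chi^2(|X|+y)$. Since $|\nabla u|^2\le Cuy$ and $fu\le1$,
$$\mathcal R\le C\int f\big(u^{1/2}S^{3/2}+uS\big)\le\epsilon\int fS^2+C_\epsilon\int u .$$
The integral $\int fS^2$ is finite, so for small $\epsilon$ it can be absorbed. Since $\int\chi^4f(h^2+y^2)\le C\int fS^2+C\mathcal R$, the lemma follows. ∎
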